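\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Non-closed products by the pigeonhole principle]{Non-closed products in
branch groups\\ by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E26, 20E08; Secondary 20E18}
\keywords{Branch groups, profinite topology, double coset separability, activity}

\begin{abstract}
We give a short proof of the theorem of D'Angeli and Rodaro which exhibits, in any
finitely generated regular branch group of bounded activity, a non-closed product
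of two closed finitely generated subgroups. Finite quotients are handled by one
identity and the pigeonhole principle. No result on normal subgroups of branch
groups is needed, and level-transitivity is not used. The method also yields the
closure of the product, with no assumption on the branch kernel.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be a subset of a group $G$. An element $g$ lies in the closure $\cl Y$ of
$Y$ in the \emph{profinite topology} exactly when $\pi(g)\in\pi(Y)$ for every
homomorphism $\pi$ from $G$ to a finite group. One calls $G$ \emph{subgroup
separable}, \emph{double coset separable} or \emph{product separable} when all
products of, respectively, one, two or finitely many finitely generated subgroups
are closed.

Free groups have all three properties \cite{RZ93}, but in general the first does
not imply the second \cite{Min23}. Subgroup separability was proved for the first
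Grigorchuk group in \cite{GW03} and for the Gupta--Sidki $3$-group in
\cite{Gar16}, and product separability was conjectured for both in \cite{GLN21}.
D'Angeli and Rodaro \cite{DR26} recently refuted the conjecture by means of a
general theorem on regular branch groups. The purpose of this note is to give a
simpler proof of that theorem.

We keep their notation, which is explained in Section~\ref{sec:prelim}. Thus $T_d$
is the tree of finite words over $\{0,\ldots,d-1\}$, with $d\ge2$, and
$\lambda_v(g)$ is the copy of $g\in\Aut(T_d)$ acting below the vertex $v$. We
abbreviate $\lambda_0$ to $\lambda$ and $\lambda_{d-1}$ to $\rho$. Products and
powers of these maps are compositions, and $K'$ stands for $[K,K]$.

\begin{thmx}[{\cite[Theorem~A]{DR26}}]\label{thm:A}
Suppose that a finitely generated level-transitive group $G\le\Aut(T_d)$ has
bounded activity and is regular branch over $K$. Then the subgroups
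\[
 P=\{\lambda(x)\rho^2(x):x\in K\},\qquad
 Q=\{\lambda(y)\rho(y):y\in K\},\qquad
 W=\lambda(K)\rho(K)
\]
have the following properties.
\begin{enumerate}
\item[(a)] All three are finitely generated and closed in $G$, with
$P\cong Q\cong K$, $W\cong K\times K$ and $P\cap Q=1$. The index $[G:W]$ is finite
exactly when $d=2$.
\item[(b)] Some element of $K'$ is non-finitary.
\item[(c)] If $k\in K$ is non-finitary, then $\lambda^2(k)\notin PQ$.
\item[(d)] If $k\in K'$, then $\lambda^2(k)\in\cl{PQ}$.
\end{enumerate}
Hence $\lambda^2(k)\in\cl{PQ}\setminus PQ$ for every non-finitary $k\in K'$, and
double coset separability fails in $G$.
\end{thmx}

In \cite[Theorem~B]{DR26} the closure of $PQ$ is shown to be $W$ when $G$ has
trivial branch kernel. Our argument for (d) gives the closure in all cases.

\begin{thmx}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, the closure of $PQ$ is the subgroup
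$PQ\,[W,W]$. It equals $W$ if the branch kernel of $G$ is trivial.
\end{thmx}

We now compare the two proofs of Theorem~\ref{thm:A}. The main difference is in
(d). In \cite{DR26} one truncates an infinite product solving
$x=\lambda(k)\rho(x)$, builds approximations of $\lambda^2(k)$ in $PQ$ from the
truncations, and computes their error terms. These are then controlled by
Grigorchuk's lemma \cite[Theorem~4]{Gri00}, which places derived subgroups of rigid
stabilisers inside any non-trivial normal subgroup of a level-transitive group. We
observe instead that the double coset $P\lambda^2(k)Q$ contains the image of $k$ in
each of infinitely many commuting copies of $K$. In a finite quotient two of these
copies have the same image, which is therefore abelian, so the image of the double
coset contains the identity. The second difference is in (b), where \cite{DR26}
first shows that $K'\ne1$, using the structure of finitely generated abelian
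groups, and then distinguishes two cases. We write down a single commutator.

The subgroups $P,Q,W$, the activity count in (c) and the use of finite generation
to find a non-finitary element of $K$ are taken from \cite{DR26}; we prove again
what we need. The other ingredients are familiar from elsewhere. The collapse of
commuting copies in finite quotients is the idea behind Gruenberg's theorem on
residually finite wreath products \cite{Gru57}. Identity \eqref{eq:identity} below
is the well-known fact that $z$ and $\rho(z)$ are $\rho$-twisted conjugate,
translated into double cosets as in \cite[Section~8.1]{DR26}. The commutator in (b)
is a standard device for weakly branch groups, used for instance in
\cite[Section~3]{FM26}. For the use of retracts in (a), compare
\cite[Lemma~2.2]{Min21}.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:proof} the
whole proof of Theorem~\ref{thm:A}. In Section~\ref{sec:further} we prove
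Theorem~\ref{thm:B} and record which hypotheses can be dropped.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sections and rigid embeddings}
Automorphisms act on the right, $g^h=h^{-1}gh$ and $[h,g]=h^{-1}g^{-1}hg$. The
words of length $n$ form the $n$-th \emph{level} of $T_d$, and a group is
\emph{level-transitive} if each level is an orbit. The words beginning with $v$
form the subtree $\T_v$. The rule $(vu)^g=v^gu^{g|_v}$ defines the \emph{section}
$g|_v\in\Aut(T_d)$ of $g$ at $v$.

The automorphism $\lambda_v(g)$ sends $vu$ to $vu^g$ and moves no vertex outside
$\T_v$. Each $\lambda_v$ is an injective endomorphism of $\Aut(T_d)$, and
$\lambda_v\lambda_w=\lambda_{vw}$. If $\T_v$ and $\T_w$ are disjoint, then the
images of $\lambda_v$ and $\lambda_w$ commute elementwise.

\subsection{Activity}
Let $A_n(g)$ be the number of vertices of level $n$ at which $g$ has a non-trivial
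section. A group has \emph{bounded activity} if the sequence $(A_n(g))_n$ is
bounded for each of its elements $g$. The sets $\Fin_n=\{g:A_n(g)=0\}$ form an
ascending chain of subgroups of $\Aut(T_d)$, and the elements of their union are
called \emph{finitary}. Sections of finitary automorphisms are finitary.

\subsection{Branching}
For $1\ne K\le G\le\Aut(T_d)$, put
$U=\lambda_0(K)\cdots\lambda_{d-1}(K)\cong K^d$. A level-transitive group $G$ is
\emph{regular branch over $K$} if $K$ is normal in $G$ and
\begin{equation}\label{eq:branch}
 U\le K,\qquad [G:U]<\infty .
\end{equation}
This is a rewording of \cite[Definition~2.2]{DR26}; in particular,
self-similarity is not assumed. The inclusion $U\le K$ gives $\lambda_v(K)\le K$
for all $v$. It also shows that $K$ is infinite, since a non-trivial finite group
cannot contain its own $d$-th direct power.

\subsection{Profinite topology}
Homomorphisms are continuous, and a closed subset of a subgroup of finite index is
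closed in the whole group. Subgroups of $\Aut(T_d)$ are Hausdorff, because their
actions on the finite levels separate elements. A retract of a Hausdorff space is
closed, being the set of fixed points of the retraction.

\section{Proof of Theorem A}\label{sec:proof}

The group $K$ has finite index in $G$, so it is finitely generated. We identify $W$
with $K\times K$ by writing $(x,y)$ for $\lambda(x)\rho(y)$. Then
\[
 P=\{(x,\rho(x)):x\in K\},\qquad Q=\{(y,y):y\in K\},\qquad \lambda(z)=(z,1).
\]

\begin{proof}[Proof of \textup{(a)}]
The isomorphisms, and with them finite generation, are now evident. The
homomorphisms sending $g\in U$ to $(g|_0,\rho(g|_0))$, to $(g|_0,g|_0)$ and to
$(g|_0,g|_{d-1})$ retract $U$ onto $P$, $Q$ and $W$. So these subgroups are closed
in $U$, and therefore in $G$. If $(x,\rho(x))\in Q$, then $x=\rho(x)=\rho^n(x)$
acts trivially on level $n$ for all $n$, whence $x=1$. Lastly,
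$U/W\cong K^{d-2}$ is finite exactly when $d=2$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
No $\Fin_n$ contains $K$, since $A_n(\rho^n(x))=1$ for $1\ne x\in K$. As $K$ is
finitely generated, it has a non-finitary element $h$. Take a vertex $v$ moved by
$h$, and let $g=\lambda_v(h)\in K$. The conjugate $(g^{-1})^h$ moves only vertices
of $\T_{v^h}$, so $[h,g]=(g^{-1})^hg$ agrees with $g$ on $\T_v$. Thus $[h,g]\in K'$
has section $h$ at $v$ and is non-finitary.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
If $\lambda^2(k)\in PQ$, then $(\lambda(k),1)(y,y)=(x,\rho(x))$ for some
$x,y\in K$, and so $x=\lambda(k)\rho(x)$. It follows that
$A_{n+1}(x)=A_n(k)+A_n(x)>A_n(x)$ for all $n$, contrary to bounded activity.
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
For $z\in K$, the identity
\begin{equation}\label{eq:identity}
 (z,1)\,(\rho(z),\rho(z))=(z,\rho(z))\,(\rho(z),1)
\end{equation}
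shows that $P\lambda(z)Q=P\,\lambda\rho(z)\,Q$. By induction,
\begin{equation}\label{eq:slide}
 \lambda(z)\in P\,\lambda\rho^n(z)\,Q\qquad(z\in K,\ n\ge0).
\end{equation}
With $z=\lambda(k)$, this reads $\lambda^2(k)\in P\lambda_{v_n}(k)Q$, where $v_n$
is the word $0(d-1)^n0$.

Let $\pi$ be a homomorphism from $G$ to a finite group. By the pigeonhole
principle, $\pi(\lambda_{v_m}(K))=\pi(\lambda_{v_n}(K))$ for some $m\ne n$. The
subtrees $\T_{v_m}$ and $\T_{v_n}$ are disjoint, so this subgroup centralises
itself, that is, it is abelian. Since $k\in K'$, we get $\pi(\lambda_{v_n}(k))=1$,
and hence $\pi(\lambda^2(k))\in\pi(PQ)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Further consequences}\label{sec:further}

\subsection{The closure of the product}
The \emph{rigid stabiliser} of a vertex $v$ is
$\rist_G(v)=G\cap\lambda_v(\Aut(T_d))$. It contains $\lambda_v(K)$, and
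$\rist_G(v)^g=\rist_G(v^g)$ for $g\in G$. The \emph{branch kernel} of $G$ is
trivial when each homomorphism from $G$ to a finite group kills the rigid
stabilisers of all vertices of some level, and hence of all deeper levels.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The set $M=PQ[W,W]$ is a normal subgroup of $W$. The quotient $W/M$ is finitely
generated abelian, hence residually finite, so $M$ is closed in the profinite
topology of $W$. If $r\colon U\to W$ is the retraction used in (a), then
$M=W\cap r^{-1}(M)$ is closed in $U$, and so in $G$. Thus $\cl{PQ}\subseteq M$.

Since $(x,y)=(xy^{-1},1)(y,y)$, we have
\[
 M=P[W,W]Q=P\lambda(K')Q,\qquad W=\lambda(K)Q .
\]
Let $\pi$ be a homomorphism from $G$ to a finite group. The subgroups
$\rist_G(v_n)$ commute pairwise, so as in (d) there is an $n$ for which
$\pi(\rist_G(v_n))$ is abelian. By level-transitivity, $\rist_G(v_n)$ is conjugate
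to $\rist_G(0(d-1)^{n+1})$, which contains $\lambda\rho^{n+1}(K)$. Therefore $\pi$
kills $\lambda\rho^{n+1}(K')$. Now \eqref{eq:slide} gives
$\pi(\lambda(K'))\subseteq\pi(PQ)$, so that $\pi(M)\subseteq\pi(PQ)$. This proves
$\cl{PQ}=M$.

If the branch kernel is trivial, then $\pi$ kills all of $\lambda\rho^n(K)$ for
large $n$. In that case \eqref{eq:slide} gives $\pi(W)\subseteq\pi(PQ)$, and
$\cl{PQ}=W$.
\end{proof}

In coordinates, $(x,y)\in W$ belongs to $\cl{PQ}$ if and only if the class of
$xy^{-1}$ in $K/K'$ lies in the image of $1-\rho_*$, where $\rho_*$ is the
endomorphism of $K/K'$ induced by $\rho$. This applies in particular to the
three-peg Hanoi towers group, for which a description of the closure is requested
in \cite[Question~9.2]{DR26}.

\subsection{Weaker hypotheses}
Of the definition of a regular branch group, Section~\ref{sec:proof} uses only
$K\ne1$ and \eqref{eq:branch}. So Theorem~\ref{thm:A} holds without
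level-transitivity and without normality of $K$. The proofs of (b)--(d) use the
finite index of $U$ only to make $K$ finitely generated. Consequently, $PQ$ is not
closed in any group $G\le\Aut(T_d)$ containing a finitely generated subgroup
$K\ne1$ of bounded activity with $U\le K$. For level-transitive $G$ of bounded
activity, this is the non-closedness assertion of \cite[Theorem~C]{DR26}.

Bounded activity enters only in (c). Our argument does not settle whether double
coset separability still fails without it; see \cite[Question~9.1]{DR26}.

\begin{thebibliography}{GLN21}

\bibitem[DR26]{DR26}
D.~D'Angeli and E.~Rodaro,
\emph{Non-closed products in branch and weakly branch groups},
preprint (2026), arXiv:2611.14127.

\bibitem[FM26]{FM26}
J.~Fari\~na-Asategui and J.~Merladet Urig\"uen,
\emph{Virtual retracts in groups acting on rooted trees},
preprint (2026), arXiv:2601.16869.

\bibitem[Gar16]{Gar16}
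A.~Garrido,
\emph{Abstract commensurability and the Gupta--Sidki group},
Groups Geom. Dyn. \textbf{10} (2016), 523--543.

\bibitem[Gri00]{Gri00}
R.~I. Grigorchuk,
\emph{Just infinite branch groups},
in: New horizons in pro-$p$ groups, Progr. Math. \textbf{184},
Birkh\"auser, Boston, 2000, 121--179.

\bibitem[GLN21]{GLN21}
R.~I. Grigorchuk, P.-H. Leemann and T.~V. Nagnibeda,
\emph{Finitely generated subgroups of branch groups and subdirect products of just
infinite groups},
Izv. Math. \textbf{85} (2021), 1128--1145.

\bibitem[GW03]{GW03}
R.~I. Grigorchuk and J.~S. Wilson,
\emph{A structural property concerning abstract commensurability of subgroups},
J. London Math. Soc. (2) \textbf{68} (2003), 671--682.

\bibitem[Gru57]{Gru57}
K.~W. Gruenberg,
\emph{Residual properties of infinite soluble groups},
Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

\bibitem[Min21]{Min21}
A.~Minasyan,
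\emph{Virtual retraction properties in groups},
Int. Math. Res. Not. IMRN (2021), 13434--13477.

\bibitem[Min23]{Min23}
A.~Minasyan,
\emph{On double coset separability and the Wilson--Zalesskii property},
Bull. London Math. Soc. \textbf{55} (2023), 1033--1040.

\bibitem[RZ93]{RZ93}
L.~Ribes and P.~A. Zalesskii,
\emph{On the profinite topology on a free group},
Bull. London Math. Soc. \textbf{25} (1993), 37--43.

\end{thebibliography}

\end{document}
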